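\documentclass[preprint,amsmath,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\title{Probing MeV DM with a Spherical Proportional Counter:\\ Penning-Assisted Migdal Effect and Sharp Halo Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Migdal reach of a Spherical Proportional Counter (SPC) for light dark matter (DM) is limited by the ionization energy of the gas and by the unknown tail of the DM velocity distribution. We address both limitations. First, Migdal excitations of Xenon become single electrons through Penning transfer to trimethylamine, which lowers the mass threshold from 3.8 to 2.6 MeV. Second, for heavy mediators and $m_{DM}\le 17$ MeV, we find the exact range of the Migdal rate over all isotropic, non-increasing velocity distributions with a given dispersion $U$. The least favorable distribution is a uniform ball in velocity space, whatever the atomic spectrum and detection efficiency, and its rate is known in closed form. For the DARKSPHERE exposure, a transfer probability of 0.1 and radiogenic background only, every such halo with $U\ge 230$ km/s gives a sensitivity to $\bar\sigma_n$ of $4\times10^{-34}$ cm$^2$ or better at 6 MeV, and of $1\times10^{-35}$ cm$^2$ or better at 8 MeV. In the least favorable halo, pure Xenon has no signal at 6 MeV and is several hundred times less sensitive at 8 MeV.
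\end{abstract}

\maketitle
\tableofcontents
\newpage

\section{INTRODUCTION}
\label{sec1}

All evidence for dark matter (DM) is so far gravitational. Searches for weak-scale particles have found no signal, and much of the direct detection effort has turned to masses below a GeV (see Ref.~\cite{KahnLin} for a review). Such particles give a nucleus too little energy to be seen. Through the Migdal effect, however, they can pass nearly all of their kinetic energy to the atomic electrons~\cite{Ibe,Dolan,Essig}.

The Spherical Proportional Counter (SPC) suits this signal because it detects single electrons and can be filled with many gases~\cite{DarkSphere,Hamaide}. Gu, Tang, Wu and Zhu~\cite{Gu} studied Migdal ionization of Xenon and Neon in the proposed 3 m DARKSPHERE detector. They found sensitivity down to $m_{DM}\sim\mathcal O(10)$ MeV. Comparing three halo models, they also found that the limits below 10 MeV can move by orders of magnitude.

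Since then, SENSEI and DAMIC-M have set Migdal limits at MeV masses with Silicon~\cite{SENSEI,DAMICM}, and a modulation search with single electrons in liquid Xenon has been proposed~\cite{DarkElectron}. Bound-state Migdal excitations have been studied in molecules~\cite{Blanco,Multimode}. Closest to our proposal, Kahlhoefer and Su~\cite{KahlhoeferSu} detect excitations of superfluid Helium through ultraviolet photons, and remark that liquid Xenon might be used in the same way. An SPC collects only charge, so it needs a different readout.

The halo dependence has been treated by comparing parametric models~\cite{Gu,Radick,LiValsanZhang} and by optimizing over velocity distributions. The second approach decomposes the halo into streams or shells and uses convex geometry~\cite{Ferrer,Ibarra,Gondolo,Gelmini,Chen}, or constrains its distance from a Maxwellian~\cite{HerreraRappelt,Herrera}. The extremal distribution is then generally found numerically for each experiment and mass.

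In this work we obtain two results that, to our knowledge, are new. The first is that Penning transfer makes the Migdal excitations of Xenon visible to an SPC, so that the energy threshold falls from 12.13 to 8.44 eV. The second is that the Migdal rate of a velocity shell is a convex function of its squared speed. This solves the optimization over halos analytically, with one extremal distribution for all atomic targets and efficiencies. The first result relies on a measured transfer probability. The second does not, and it applies equally to the pure gases of Ref.~\cite{Gu}.

Sec.~\ref{sec2} derives the rate and introduces the Penning channel. Sec.~\ref{sec3} proves the bounds on the halo dependence. Sec.~\ref{sec4} gives the projected sensitivities and compares them with earlier work, and Sec.~\ref{sec5} concludes.

\section{MIGDAL SCATTERING IN A PENNING MIXTURE}
\label{sec2}

Consider a closed-shell atom of mass $m_A$ and mass number $A$. Let $\bm X$ be its center of mass and $\bm r_i$ the electron positions relative to the nucleus. The nucleus is at $\bm X-(m_e/m_A)\sum_i\bm r_i$. In the Born approximation, a momentum transfer $\bm q$ to the nucleus therefore acts on the electrons through the operator $\exp[-i(m_e/m_A)\,\bm q\cdot\sum_i\bm r_i]$~\cite{Ibe}. For Xenon and $m_{DM}\le17$ MeV the exponent is of order $10^{-4}$ or less, and only the dipole term matters. The probability of an electronic energy transfer $\omega$ is
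\begin{equation}
dP=\frac{m_e q^2}{2m_A^2}\,\frac{df(\omega)}{\omega},
\label{P}
\end{equation}
where $df$ is the distribution of optical oscillator strength. A bound level $j$ contributes $f_j=2m_e\omega_j|\langle j|\sum_i z_i|0\rangle|^2$, summed over sublevels. Eq.~(\ref{P}) is the Migdal--photoabsorption relation of Ref.~\cite{Liu}, written so as to include the discrete lines.

For equal couplings to protons and neutrons, the cross section at DM speed $v$ is
\begin{equation}
d\sigma=\frac{\bar\sigma_nA^2}{2\mu_n^2v^2}\,|F_{DM}(q)|^2\,q\,dq\,dP,
\qquad F_{DM}=\left(\frac{q}{q_0}\right)^n,
\label{dsigma}
\end{equation}
where $\mu_n$ is the DM--nucleon reduced mass and $q_0=\alpha m_e$. The nuclear form factor is unity at these momenta. The three heavy-mediator cases of Ref.~\cite{Gu} are $n=0,1,2$.

Let $\mu$ be the DM--atom reduced mass and $w=\sqrt{2\omega/\mu}$ the threshold speed. If we write $v=w\cosh\theta$, energy conservation restricts $q$ to the interval between $q_\pm=\mu w e^{\pm\theta}$. The $q$ integral of Eq.~(\ref{dsigma}) is then elementary, and it gives
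\begin{equation}
v\,d\sigma=\bar\sigma_n\frac{A^2\mu^4}{\mu_n^2m_A^2}\,\frac{m_e}{2}\,\frac{df}{\omega}
\left(\frac{2\mu\omega}{q_0^2}\right)^{n}h_n(v;w),
\label{vsigma}
\end{equation}
with
\begin{equation}
h_n=\frac{k_n}{v},\qquad k_n=w^4\,\frac{\sinh[(4+2n)\theta]}{4+2n},\qquad
h_0=\sqrt{v^2-w^2}\,(2v^2-w^2).
\label{h}
\end{equation}
These functions vanish for $v\le w$. We now put $\mu=\mu_n=m_{DM}$ and $m_A=Am_u$, with $m_u$ the atomic mass unit. This underestimates the rate by less than 4\% for $m_{DM}\le17$ MeV. The expected number of events is
\begin{equation}
S=\mathcal E\,\bar\sigma_n\,\frac{\rho_{DM}\,m_{DM}\,m_e}{2m_u^2}
\int\frac{df}{\omega}\,\epsilon(\omega)\left(\frac{2m_{DM}\omega}{q_0^2}\right)^{n}\langle h_n(v;w)\rangle ,
\label{S}
\end{equation}
where $\mathcal E$ is the number of atoms times the live time, $\epsilon(\omega)\ge0$ is the probability that the transition is recorded, and the brackets denote the halo average.

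Ref.~\cite{Gu} takes $\epsilon=0$ below the ionization energy. Yet Xenon, with $I=12.13$ eV, has three strong lines well below it~\cite{Chan}:
\begin{equation}
(\omega_j/{\rm eV},\,f_j)=(8.437,\ 0.273),\quad(9.570,\ 0.186),\quad(10.401,\ 0.379).
\label{lines}
\end{equation}
For the lightest DM, excitation is the only open channel. It produces charge if the gas contains about 1\% of trimethylamine (TMA), through
\begin{equation}
{\rm Xe}^*+{\rm TMA}\to{\rm Xe}+{\rm TMA}^++e^- .
\label{penning}
\end{equation}
The electron drifts to the anode like any other. Thus $\epsilon(\omega_j)=r$, where $r$ is the probability that an excitation yields a detected electron.

This mixture was proposed by Nygren for directional nuclear-recoil searches~\cite{Nygren}, and it has been operated at 1--10 bar~\cite{Cebrian}. Fits to gain curves give a transfer probability of 0.12 at 5 bar with 1.24\% TMA, and maximal values of 0.2--0.3~\cite{Ruiz}. A direct measurement found values up to about 0.35~\cite{Nakajima}. Ref.~\cite{Ruiz} interprets the transfer as a resonance between the vertical ionization energy of TMA and the ${}^3P_1$ level of Xenon. That level is the first line in Eq.~(\ref{lines}), so the Migdal effect populates it directly. We take $r=0.1$ for the three lines. We omit all other lines and the scattering on TMA itself, which can only add events.

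With $v_{esc}=528$ km/s and an Earth speed $v_E=232$ km/s, as in Ref.~\cite{Gu}, the lightest accessible mass is
\begin{equation}
m_{DM}^{\min}=\frac{2\omega_1}{(v_{esc}+v_E)^2}=2.63\ {\rm MeV}.
\label{mmin}
\end{equation}
The corresponding values are 3.77 MeV for ionization of Xenon and 6.6 MeV for dipole excitation of Helium. No stable noble gas has a lower dipole line than $\omega_1$, so Eq.~(\ref{mmin}) is the end point for dipole Migdal transitions in such atoms.

\section{EXTREMAL DM VELOCITY DISTRIBUTIONS}
\label{sec3}

Let $g(\bm u)$ be the normalized velocity distribution in the Galactic frame. It vanishes for $u>v_{esc}$, its dispersion is defined by $U^2=\langle u^2\rangle$, and the speed at the detector is $v=|\bm u-\bm v_E|$. We denote by $S_{\rm shell}(u)$ the signal of an isotropic halo with the single speed $u$, and by $S_{\rm ball}(a)$ the signal of a halo that is uniform on $|\bm u|\le a$.

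Suppose that $n=0$, 1 or 2 and that every recorded transition satisfies
\begin{equation}
w\ge w_*\equiv\max\left(\tfrac54v_E,\ v_{esc}-v_E\right)=296\ {\rm km/s}.
\label{wstar}
\end{equation}
This holds for $m_{DM}\le17$ MeV in Xe--TMA, for $m_{DM}\le24$ MeV in pure Xenon and for $m_{DM}\le44$ MeV in pure Neon. We will show that every isotropic $g$ obeys
\begin{equation}
S_{\rm shell}(U)\ \le\ S\ \le\ \frac{U^2}{v_{esc}^2}\,S_{\rm shell}(v_{esc}).
\label{iso}
\end{equation}
If $g$ is also a non-increasing function of $u$, as it is in all three models of Ref.~\cite{Gu}, then
\begin{equation}
\boxed{\ S_{\rm ball}\!\left(\sqrt{5/3}\,U\right)\ \le\ S\ \le\ \frac{5U^2}{3v_{esc}^2}\,S_{\rm ball}(v_{esc}).\ }
\label{main}
\end{equation}
None of the four bounds can be improved. The lower bounds are non-decreasing in $U$, so a lower limit on $U$ is enough to apply them.

We begin with one transition and one shell. The angular average of $h_n$ is
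\begin{equation}
H_n(u)=\frac{1}{2uv_E}\int_{|u-v_E|}^{u+v_E}k_n\,dv=\frac{K_n(V)}{2uv_E},
\qquad K_n(V)=\int_w^Vk_n\,dv,
\label{H}
\end{equation}
where $V=u+v_E$, and $K_n=0$ for $V\le w$. The second equality holds because Eq.~(\ref{wstar}) implies $|u-v_E|\le w$. The key step is to prove that $H_n$ is convex in $u^2$. It vanishes below threshold and starts as $(V-w)^{3/2}$, so its first derivative is continuous. Above threshold,
\begin{equation}
\frac{d^2H_n}{d(u^2)^2}=\frac{D_n}{8v_Eu^5},\qquad D_n=u^2k_n'(V)-3u\,k_n(V)+3K_n(V).
\label{D}
\end{equation}
It is therefore enough to show that $D_n\ge0$.

Take $n=0$ first. In units where $w=1$, and with $y=V^2-1$,
\begin{equation}
k_0=V\sqrt y\,(2y+1),\qquad k_0'=\frac{8y^2+8y+1}{\sqrt y},\qquad K_0=\tfrac25y^{5/2}+\tfrac13y^{3/2}.
\label{k0}
\end{equation}
Put $\delta=V-1$ and $b=1-v_E$, so that $u=\delta+b$ and $y=\delta(2+\delta)$. Eq.~(\ref{wstar}) gives $b\ge1/5$. Substitution in Eq.~(\ref{D}) yields
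\begin{eqnarray}
\sqrt y\,D_0&=&u^2(8y^2+8y+1)-3uVy(2y+1)+\tfrac65y^3+y^2\nonumber\\
&=&b^2+4b(4b-1)\,\delta+(40b^2-b-1)\,\delta^2+\left(32b^2+29b-\tfrac{17}5\right)\delta^3\nonumber\\
&&+\left(8b^2+34b+\tfrac{22}5\right)\delta^4+\left(10b+\tfrac{46}5\right)\delta^5+\tfrac{16}5\,\delta^6 .
\label{poly}
\end{eqnarray}
For $b\ge1/5$ the coefficients of $\delta^3,\dots,\delta^6$ are positive. The first three terms add up to at least
\begin{equation}
b^2-\tfrac45b\,\delta+\tfrac25\delta^2=\left(b-\tfrac25\delta\right)^2+\tfrac6{25}\delta^2>0 .
\end{equation}
Hence $D_0>0$.

For $n=1,2$ we write $k_n=\phi\,k_0$. Integrating $K_n$ by parts gives
\begin{equation}
D_n=\phi D_0+u^2\phi'k_0-3\int_1^V\phi'(x)K_0(x)\,dx .
\label{Dn}
\end{equation}
Positive constant factors in $\phi$ do not affect the sign and will be dropped. For $n=2$, $\phi=8V^4-8V^2+1$, whose derivative is positive and increasing for $V\ge1$. For $n=1$, $\phi=2X-1/(2X)$ with $X=2V^2-1\ge1$, so $\phi'=8V+2V/X^2$ lies between $8V$ and $10V$. In both cases
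\begin{equation}
0<\phi'(x)\le\tfrac54\phi'(V)\qquad(1\le x\le V).
\end{equation}
The function $k_0/\sqrt\delta=V\sqrt{2+\delta}\,(2y+1)$ is increasing, so $k_0(x)\le k_0(V)\sqrt{(x-1)/\delta}$. Two integrations give $\int_1^VK_0\,dx\le\frac4{15}\delta^2k_0(V)$. The last term of Eq.~(\ref{Dn}) is thus at most $\delta^2\phi'k_0$ in magnitude. Since $u>\delta$, we obtain $D_n\ge\phi D_0>0$, and convexity is proved.

Eq.~(\ref{S}) combines the functions $H_n$ with non-negative weights that do not depend on the halo. Therefore $S_{\rm shell}$ is convex in $u^2$. It is non-negative and vanishes at $u=0$, so it is also non-decreasing. An isotropic halo is a mixture of shells whose mean $u^2$ is $U^2$. Jensen's inequality gives the lower bound in Eq.~(\ref{iso}), and the chord from $u^2=0$ to $v_{esc}^2$ gives the upper bound. They are attained by a single shell and by a mixture of shells at $0$ and $v_{esc}$, respectively.

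For Eq.~(\ref{main}) we note that
\begin{equation}
S_{\rm ball}(a)=3\int_0^1\lambda^2\,S_{\rm shell}(\lambda a)\,d\lambda
\end{equation}
is convex and non-decreasing in $a^2$, and vanishes at $a=0$. A non-increasing $g$ is a mixture of uniform balls with the probability measure
\begin{equation}
dp(a)=-\frac{4\pi}{3}a^3\,dg(a),
\label{layer}
\end{equation}
where any jump of $g$ at $v_{esc}$ is included. This is Khinchin's representation of a unimodal distribution~\cite{Unimodal}. A ball has $\langle u^2\rangle=3a^2/5$, so $\int a^2dp=5U^2/3$. Jensen's inequality and the chord now give Eq.~(\ref{main}). The lower bound is attained by a single ball. The upper bound is approached by mixing the ball $a=v_{esc}$ with a ball of vanishing radius. This completes the proof.

For $F_{DM}=1$ the ball average $B(a;w)$ of $h_0$ is algebraic. Restoring $w$, so that $y=V^2-w^2$, one checks by differentiation that
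\begin{equation}
\int_w^V xK_0\,dx=\tfrac2{35}y^{7/2}+\tfrac1{15}w^2y^{5/2},\qquad \int_w^V K_0\,dx=\tfrac1{15}Vy^{5/2}.
\end{equation}
Inserting these in $B=3a^{-3}\int_0^au^2H_0\,du$, we find
\begin{equation}
B(a;w)=\frac{(V^2-w^2)^{5/2}\,(Q+w^2)}{70\,a^3v_E},\qquad V=a+v_E,\qquad Q=6V^2-7v_EV,
\label{B}
\end{equation}
for $V>w$, and $B=0$ otherwise.

Eq.~(\ref{B}) also bounds the gain from the Penning channel. For $w_*\le w_1<w_2<V$ and $y_i=V^2-w_i^2$,
\begin{equation}
\frac{d}{dV}\ln\frac{B(a;w_2)}{B(a;w_1)}=(w_2^2-w_1^2)\left[\frac{5V}{y_1y_2}-\frac{12V-7v_E}{(Q+w_1^2)(Q+w_2^2)}\right].
\end{equation}
Since $v_E\le4w_i/5$, we have $Q+w_i^2-2y_i\ge4V^2-\frac{28}5w_iV+3w_i^2>0$. The second term in the bracket is therefore less than $3V/(y_1y_2)$, and the ratio increases with $a$. It follows that
\begin{equation}
B(a;w_1)\,B(v_{esc};w_2)\ge B(v_{esc};w_1)\,B(a;w_2)\qquad(a\le v_{esc}),
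\end{equation}
which holds trivially when $B(a;w_2)=0$. We integrate over $dp(a)$, sum $w_1$ over the lines and integrate $w_2$ over the continuum. For every isotropic non-increasing halo that produces ionization, whatever its dispersion,
\begin{equation}
\frac{S^{\rm lines}}{S^{\rm ion}}\ \ge\ \frac{S^{\rm lines}_{\rm ball}(v_{esc})}{S^{\rm ion}_{\rm ball}(v_{esc})}.
\label{gain}
\end{equation}

Finally, a weaker bound for $F_{DM}=1$ needs neither isotropy nor Eq.~(\ref{wstar}). As a function of $y=v^2-w^2\ge0$, the kernel is $h_0=2y^{3/2}+w^2y^{1/2}$. By the arithmetic--geometric mean inequality it lies above the line $2\sqrt2\,wy$, which touches it at $y=w^2/2$. It is convex for $y\ge w^2/6$. Hence
\begin{equation}
\hat h(y)=\begin{cases}0,&y\le0,\\ 2\sqrt2\,wy,&0\le y\le w^2/2,\\ 2y^{3/2}+w^2y^{1/2},&y\ge w^2/2,\end{cases}
\end{equation}
is a convex function below $h_0$, and any halo obeys
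\begin{equation}
\langle h_0\rangle\ge\hat h\left(\langle v^2\rangle-w^2\right).
\label{any}
\end{equation}
For a halo with no mean motion, $\langle v^2\rangle=U^2+v_E^2$. The threshold of this bound is exact, because two opposite streams of speed $U$ perpendicular to $\bm v_E$ have precisely this value of $v^2$.

\section{NUMERICAL RESULTS AND DISCUSSIONS}
\label{sec4}

All sensitivities below are direct evaluations of the closed formulas above, with $F_{DM}=1$. With the parameters of Ref.~\cite{Gu}, the Standard Halo Model (SHM) has $U=274$ km/s, the Tsallis model has $U=231$ km/s, and the empirical model~\cite{Mao} has $U\approx280$ km/s. The class $U\ge230$ km/s contains all three. This value also has a dynamical motivation. For a spherical isotropic halo with constant circular speed $v_c\approx230$ km/s, the Jeans equation reads $\rho U^2/3=v_c^2\int_R^\infty\rho\,dR'/R'$. It gives $U\ge v_c$ if $\rho$ falls no faster than $R^{-3}$.

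Table~\ref{tab1} lists the mass above which every halo of a given class produces a signal. Below that mass the extremal halo produces none, so no limit valid for the whole class exists.

\begin{table}[h]
\caption{Mass thresholds $2\omega/V^2$ in MeV, with $\omega=I$ for pure Xenon and $\omega=\omega_1$ for Xe--TMA.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
Halo & $V$ [km/s] & Pure Xe & Xe--TMA\\ \hline
Kinematic end point & 760 & 3.8 & 2.6\\
Isotropic and non-increasing, $U=274$ km/s & 586 & 6.4 & 4.4\\
Isotropic and non-increasing, $U=230$ km/s & 529 & 7.8 & 5.4\\
Isotropic, $U=230$ km/s & 462 & 10.2 & 7.1\\
Arbitrary with no mean motion, $U=230$ km/s & 327 & 20.4 & 14.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

We use $\rho_{DM}=0.3$ GeV/cm$^3$ and the Xenon exposure of Ref.~\cite{Gu}, which is 313 kg$\cdot$year at 5 bar, or $\mathcal E=4.53\times10^{34}$ atom$\cdot$s. With speeds in units of 100 km/s, Eq.~(\ref{S}) becomes
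\begin{equation}
S=4.45\times10^{36}\,\frac{\bar\sigma_n}{{\rm cm}^2}\,\frac{m_{DM}}{\rm MeV}\,(r\Sigma_{\rm lines}+\Sigma_{\rm ion}),
\qquad w^2=17.975\,\frac{\omega/{\rm eV}}{m_{DM}/{\rm MeV}},
\label{num}
\end{equation}
where $\Sigma_{\rm lines}=\sum_jf_j\langle h_0\rangle_j/(\omega_j/{\rm eV})$ and $\Sigma_{\rm ion}$ is the corresponding integral over the continuum. We quote the cross section that gives $S=10$. This is the 90\% C.L. limit in the counting method of Ref.~\cite{Gu} for 45 background events. That number corresponds to 0.01 events/(kg$\cdot$day$\cdot$keV), the DARKSPHERE design level~\cite{DarkSphere}, in a 40 eV window.

The continuum is needed only for the comparison with pure Xenon. We model it by a constant $df/d\omega=0.6$ eV$^{-1}$, or 66 Mb, which is about the size of the measured photoionization cross section near threshold~\cite{Chan,Samson}. The model smooths over the autoionizing resonances, so these comparisons are approximate. Because $(Q+w^2)/w^2$ decreases with $w$, integrating Eq.~(\ref{B}) for a ball gives
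\begin{equation}
\Sigma_{\rm ion}\le0.6\times\frac27\,\frac{V^2-w_I^2}{w_I^2}\,B(a;w_I),
\label{cont}
\end{equation}
where $w_I$ is the threshold speed for ionization. We use the right-hand side and unit efficiency, which favors pure Xenon.

\begin{table}[h]
\caption{The cross section $\bar\sigma_n$ in cm$^2$ that gives ten events in the best and worst halos of Eq.~(\ref{main}). The Xe--TMA columns count only the three lines, with $r=0.1$. The dispersion $U$ is in km/s, and a dash means that there is no signal.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & \multicolumn{3}{c}{Xe--TMA} & Pure Xe\\
$m_{DM}$ [MeV] & best, $U=274$ & worst, $U=274$ & worst, $U=230$ & worst, $U=230$\\ \hline
3 & $3.2\times10^{-34}$ & -- & -- & --\\
4 & $1.3\times10^{-35}$ & -- & -- & --\\
5 & $3.8\times10^{-36}$ & $2.2\times10^{-34}$ & -- & --\\
6 & $1.9\times10^{-36}$ & $2.0\times10^{-35}$ & $3.8\times10^{-34}$ & --\\
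8 & $8.6\times10^{-37}$ & $2.8\times10^{-36}$ & $1.0\times10^{-35}$ & $5\times10^{-33}$\\
10 & $5.3\times10^{-37}$ & $1.1\times10^{-36}$ & $2.7\times10^{-36}$ & $2\times10^{-36}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab2} gives the results. As an example, take $m_{DM}=8$ MeV and $U=230$ km/s. Then $a=2.969$ and $V=5.289$. The three lines have $w^2=18.96,\ 21.50,\ 23.37$ and $B=5.80,\ 2.60,\ 1.13$. Hence $\Sigma_{\rm lines}=0.279$, and ten events require $\bar\sigma_n=1.0\times10^{-35}$ cm$^2$. The mixture also retains the ionization signal, which the Xe--TMA columns leave out. The Penning channel dominates near threshold, while by 10 MeV ionization is comparable or larger.

The second and third columns show how much the shape of the halo can matter. At the SHM dispersion, all isotropic non-increasing halos give line signals within a factor of 2.2 of each other at 10 MeV, 3.2 at 8 MeV and about 10 at 6 MeV. Within this class, any larger spread must come from a change of dispersion. If only a fraction of the local DM belongs to the class, the lower bound on $S$ holds after multiplication by that fraction, since streams and other components can only add events.

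We next compare with Ref.~\cite{Gu} at a fixed halo. In the decomposition (\ref{layer}), the sharp edge of the SHM gives the ball $a=v_{esc}$ the weight
\begin{equation}
p_{esc}=\frac{4z^3e^{-z^2}}{3\left(\sqrt\pi\,{\rm erf}\,z-2ze^{-z^2}\right)}=0.0453,\qquad z=\frac{v_{esc}}{v_0},
\end{equation}
where $v_0=228.6$ km/s. Thus $S_{\rm SHM}\ge p_{esc}S_{\rm ball}(v_{esc})$. For this ball, $\Sigma_{\rm lines}=0.0517$, 0.967 and 2.65 at 3, 4 and 5 MeV. The SHM sensitivity is therefore
\begin{equation}
\bar\sigma_n\le3.2\times10^{-33}\ {\rm cm}^2\quad(3\ {\rm MeV}),\qquad
\bar\sigma_n\le1.3\times10^{-34}\ {\rm cm}^2\quad(4\ {\rm MeV}).
\end{equation}
At 3 MeV neither pure Xenon nor pure Neon can be ionized. At 4 and 5 MeV, Eq.~(\ref{cont}) gives $\Sigma_{\rm ion}\le0.00226$ and 0.468 for the same ball. By Eq.~(\ref{gain}), adding TMA multiplies the signal by more than 40 at 4 MeV and by more than 1.5 at 5 MeV. Within our continuum model, this holds for every isotropic non-increasing halo.

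A comparison with the Helium excitation channel needs no halo model at all. The strongest projection of Ref.~\cite{KahlhoeferSu} assumes 100 kg$\cdot$day, or $\mathcal E=1.30\times10^{33}$ atom$\cdot$s, with unit efficiency and no background. Its signal comes from the lines at 21.22 and 23.09 eV, with $f=0.276$ and 0.073~\cite{Wiese}, so that $\sum f/\omega=0.0162$ eV$^{-1}$. The lines in Eq.~(\ref{lines}) have $\sum f/\omega=0.0882$ eV$^{-1}$. Since $h_0$ decreases with $w$, Eq.~(\ref{vsigma}) implies
\begin{equation}
\frac{S_{\rm Xe-TMA}}{S_{\rm He}}\ge\frac{4.53\times10^{34}\times0.1\times0.0882}{1.30\times10^{33}\times0.0162}\approx19
\end{equation}
for any halo, throughout the dipole regime. We require 10 events where they require 2.3, so our projected cross section is at least four times smaller, and our mass threshold is 2.5 times lower. Ref.~\cite{KahlhoeferSu} reports that its projection already surpasses the existing Migdal limits between 10 and 100 MeV. Silicon has a lower energy threshold than any noble gas, and we claim no improvement on it below the mass in Eq.~(\ref{mmin}).

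Eqs.~(\ref{iso}), (\ref{main}), (\ref{gain}) and (\ref{any}) follow rigorously from Eq.~(\ref{S}). Our convexity proof does not cover the light mediator, $F_{DM}\propto q^{-2}$, although Eq.~(\ref{mmin}) applies to it. The cross sections are projections, and they rest on three further assumptions.
\begin{itemize}
\item[1)] The value $r=0.1$ is taken from transfer probabilities averaged over excited levels, measured in other detectors. Recombination and attachment in the weak drift field of an SPC could reduce it, and the Xe--TMA cross sections scale as $1/r$. If only the resonant first line transfers, the entries of Table~\ref{tab2} weaken by at most a factor of 2.5. By Eq.~(\ref{P}), light at 147 nm excites the same level as the DM, so $r$ can be calibrated optically.
\item[2)] As in Ref.~\cite{Gu}, we assume single-electron operation at 5 bar with no instrumental background. We know of no demonstration of this in Xe--TMA. A known dark rate of 0.1 Hz would raise the required signal from 10 to about 2000 events. It would leave Table~\ref{tab1} and the signal ratios unchanged.
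\item[3)] We neglect scattering in the Earth, also as in Ref.~\cite{Gu}. For $\bar\sigma_n\gtrsim10^{-35}$ cm$^2$ it deflects MeV particles with little loss of speed, and an analysis of data should include it.
\end{itemize}

\section{CONCLUSIONS}
\label{sec5}

A percent-level admixture of TMA allows a Xenon-filled SPC to detect Migdal excitations as single electrons. This lowers the DM mass threshold from 3.8 to 2.6 MeV. For the DARKSPHERE exposure and the assumptions above, the SHM sensitivity is about $3\times10^{-33}$ cm$^2$ or better at 3 MeV, where the pure gases give no ionization signal.

We have also determined the full range of the low-mass Migdal rate over isotropic halos of given dispersion, for three heavy-mediator form factors. Among non-increasing distributions, the worst case is always the uniform ball of radius $\sqrt{5/3}\,U$. A limit computed with this one distribution is valid for the whole class, and no stronger limit is. For $U\ge230$ km/s, the resulting Xe--TMA sensitivity starts at 5.4 MeV and reaches $1\times10^{-35}$ cm$^2$ at 8 MeV. The same distribution serves any Migdal counting experiment whose rate has the form of Eq.~(\ref{S}) and satisfies Eq.~(\ref{wstar}).

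\end{document}
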